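\documentclass[a4paper,abstracton]{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{{\,\mathrm{d}}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}

\begin{document}

\title{An Elementary Proof of the Jump Energy Bounds for a $BV$ Model of Joint Motion Estimation and Image Sequence Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restoring an image sequence and estimating its motion are coupled problems, and the coupling is delicate at edges, where intensity and velocity jump together. In a total variation model of Conti, Ginster and Rumpf the cost of such an edge is given by a cell problem. Their main theorems bound this cost from above and from below and give conditions which exclude microstructure. We give a short proof of these theorems that works directly with the Sobolev functions of the cell problem. The lower bounds follow from the product rule. The upper bounds follow, in every dimension and for any number of facet directions, from one explicit family of test functions and Fubini's theorem. Neither relaxation theory nor sets of finite perimeter are needed.
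\end{abstract}

\section{Introduction}\label{sec:intro}

Optical flow estimation asks for a velocity field $v(t,x)\in\R^d$ which transports a grey value map $u(t,x)$. With $w=(1,v)$ and the space time gradient $\nabla=(\partial_t,\nabla_x)$, transport means
\[
w\cdot\nabla u=0\,.
\]
Since the work of Horn and Schunck \cite{HS} it has been customary to penalize the residual of this equation and to add a regularizing term. If the regularization is a total variation, as in the denoising model of Rudin, Osher and Fatemi \cite{ROF}, then $u$ and $v$ can jump on the same surface, and $w\cdot\nabla u$ has no evident meaning there. Aubert and Kornprobst \cite{AK} analyzed this difficulty for a given image sequence. Conti, Ginster and Rumpf \cite{CGR} treated both $u$ and $v$ as unknowns and resolved it by relaxation, based on the theorem of Fonseca and M\"uller \cite{FM}. For another joint model we refer to Burger, Dirks and Sch\"onlieb \cite{BDS}, and for later progress on the general relaxation theory to Rindler and Shaw \cite{RS}.

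In the relaxed model an edge carries an energy density $K$, defined by a minimization over all transition layers. The main results of \cite{CGR} are bounds for $K$ and criteria for the optimality of planar layers. Their proof, the only one we know of, first passes to two-valued intensities and smooth velocities by mollification and the coarea formula. The lower bounds are then derived on sets of finite perimeter. For $d=1$ this involves an auxiliary minimization over velocities on the interface and a weak approximation by two-valued ones. The general upper bound is deduced from subadditivity and convexity properties of $K$, of the kind studied by Ambrosio and Braides \cite{AB}, and these are in turn obtained from the relaxation theorem.

We show that these reductions can be omitted. The proof has two ingredients.
\begin{itemize}
\item[-] For the lower bounds we use the normalized intensity $\chi\in[0,1]$ as a weight. Splitting $\nabla v=(1-\chi)\nabla v+\chi\nabla v$ and integrating by parts bounds the energy in terms of one matrix. For $d=1$ the normalized velocity serves in the same way as a weight for $\nabla\chi$.
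\item[-] For the upper bounds we place a fixed transition along a level set of a sum of smooth staircase functions, one for each prescribed normal. Averaging over the level and over the phases of the staircases gives the energy. No facets have to be fitted together and no areas have to be computed.
\end{itemize}

The first ingredient is a diffuse version of the estimates in \cite[Lemma 4.7, Propositions 4.8 and 4.9]{CGR}. The splitting of $\nabla v$, the truncation of $v$ and the final convexity argument have their origin there; what is added here is that weights make the passage to sharp interfaces unnecessary. Similar uses of the divergence theorem are familiar from jointly convex surface energies \cite[Section 5.3]{AFP}. The second ingredient differs from the argument of \cite{CGR}, but it also builds on known ideas. Averaging over levels is the mechanism behind the coarea formula, oscillating scalar gradients are the classical way to reach a convex envelope \cite{Da}, and sums of staircases along shifted families of hyperplanes occur in de Bruijn's multigrid construction \cite{dB}. No result from these works is used in the proof.

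Section \ref{sec:results} introduces the cell problem and states the two theorems. Section \ref{sec:consequences} illustrates them, and Section \ref{sec:proofs} contains the proofs.

\section{Variational setting and bounds for the jump energy}\label{sec:results}

Let $d\ge1$. Points of space time are written $y=(y_0,\dots,y_d)$, with $y_0=t$. Vectors and matrices carry the Euclidean norm and scalar product. We fix $\alpha_F,\alpha_u,\alpha_v>0$ and a velocity bound $M\in(0,\infty]$, and set $B=\{z\in\R^d:|z|\le M\}$. The energy density is
\[
g(v,\nabla u,\nabla v)=\alpha_F|w\cdot\nabla u|+\alpha_v|\nabla v|+\alpha_u|\nabla u|\,,\qquad w=(1,v)\,.
\]
The data at an edge are $u^\pm\in\R$, $v^\pm\in B$ and a normal $n\in S^d$. We write $w^\pm=(1,v^\pm)$, $[u]=u^+-u^-$, and likewise $[v]$ and $[w]$. Complete $n$ to an orthonormal basis $n,m^1,\dots,m^d$ and let $Q$ be the unit cube centered at $0$ with edges in these directions. The class $\A$ consists of all $(u,v)\in W^{1,1}(Q;\R^{1+d})$ such that
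\begin{itemize}
\item[-] $v$ is bounded and takes values in $B$,
\item[-] the traces of $(u,v)$ on the faces $\{y\cdot n=\pm\frac12\}$ are $(u^\pm,v^\pm)$,
\item[-] the traces on the two faces normal to $m^i$ agree, for each $i$.
\end{itemize}
The jump energy of \cite{CGR} is
\begin{equation}\label{eq:K}
K=\inf_{(u,v)\in\A}E[u,v]\,,\qquad E[u,v]=\int_Q g(v,\nabla u,\nabla v)\d y\,.
\end{equation}
A pair in $\A$ which depends only on $y\cdot n$ is called a \emph{simple profile}. We say that \emph{the optimal profile is simple} if restricting \eqref{eq:K} to such pairs does not change the infimum.

To shorten the formulas we set
\[
c_u=\alpha_u|[u]|\,,\qquad c_F=\alpha_F|[u]|\,,\qquad \kappa=c_u+\alpha_v|[v]|\,,
\]
and for $z\in\R^d$, $N\in\R^{d+1}$
\begin{equation}\label{eq:f}
f(z,N)=\big(c_u+\alpha_v|v^+-z|+\alpha_v|v^--z|\big)|N|+c_F|(1,z)\cdot N|\,.
\end{equation}
This will be the cost of a facet with weighted normal $N$ across which the intensity changes while the velocity equals $z$. The following are Theorems 2.1 and 2.2 of \cite{CGR}.

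\begin{thrm}\label{thm:bounds}
The jump energy has the following properties.
\begin{enumerate}
\item If $(w^+\cdot n)(w^-\cdot n)\le0$, then $K=\kappa$.
\item If $d=1$ and $c_F\le2\alpha_v$, then $\min_{\R^2}\underline K\le K\le\min_{\R^2}\overline K$, where, with $N^-=n-N^+$,
\begin{align*}
\overline K(N^+)&=\kappa\big(|N^+|+|N^-|\big)+c_F\big(|N^+\cdot w^+|+|N^-\cdot w^-|\big)\,,\\
\underline K(N^+)&=\kappa\big(|N^+|+|N^-|\big)+c_F\,|N^+\cdot w^++N^-\cdot w^-|\,.
\end{align*}
\item For every $d\ge1$ and $l\in\N$, all $v^1,\dots,v^l\in B$, and all $N^1,\dots,N^l\in\R^{d+1}$ with $\sum_jN^j=n$,
\[
K\le\sum_{j=1}^l f(v^j,N^j)\,.
\]
\end{enumerate}
\end{thrm}

The minima in (ii) exist, since both functions are coercive if $\kappa>0$ and vanish if $\kappa=0$.

\begin{thrm}\label{thm:simple}
Simple profiles satisfy the following.
\begin{enumerate}
\item If $(w^+\cdot n)(w^-\cdot n)\le0$, then the optimal profile is simple and $K=\kappa$.
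\item If $d=1$, $(w^+\cdot n)(w^-\cdot n)>0$, $c_F\le2\alpha_v$ and $c_F|[v]|\le2\kappa|n_1|$, then the optimal profile is simple and
\begin{equation}\label{eq:Ksimple}
K=\kappa+c_F\min\{|w^-\cdot n|,|w^+\cdot n|\}\,.
\end{equation}
\item If $d>1$, $(w^+\cdot n)(w^-\cdot n)>0$, $[v]\ne0$ and $d\,c_F\le2\alpha_v\frac{|[w]\cdot n|}{|[v]|}$, then the optimal profile is simple and \eqref{eq:Ksimple} holds.
\item If the optimal profile is simple, then $K=\min_{z\in B}f(z,n)$.
\end{enumerate}
\end{thrm}

In \cite{CGR} the constraint $|v|\le M$ is part of the energy but is not repeated in the theorems, where velocities range over $\R^d$. That formulation is the case $M=\infty$ above. It is also covered whenever $M\ge|v^-|+|[v]|+c_F|w^-|/(2\alpha_v)$, because then $f(z,N)\ge f(v^-,N)$ for all $z\notin B$. For small $M$ the restriction to $B$ is necessary, as the next section shows.

\section{Consequences for motion estimation at edges}\label{sec:consequences}

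By Theorem \ref{thm:simple}, an edge whose normal speed lies between the normal components of $v^-$ and $v^+$ pays only for the two jumps. Otherwise, under the conditions in (ii) or (iii), it also pays the smaller of the two transport residuals. The following examples show the limits of this picture. They are not used later.

\subsubsection*{An edge with microstructure.}
In this variant of the example in \cite[Section 3]{CGR} the two bounds coincide. Take $d=1$, $\alpha_F=\alpha_u=\alpha_v=[u]=1$, $v^\pm=\pm3$, $M\ge3$ and $n=(1,0)$, so that $\kappa=7$. The vectors $N^\pm=(\frac12,\mp\frac16)$ are orthogonal to $w^\pm$, hence $K\le\frac73\sqrt{10}$. For any $N\in\R^2$ we have $|N|+|n-N|\ge(1+4N_1^2)^{1/2}\ge(3-2N_1)/\sqrt{10}$. Since $7<3\sqrt{10}$, it follows that
\[
\underline K(N)\ge\frac{7}{\sqrt{10}}(3-2N_1)+\frac{7}{3\sqrt{10}}(1+6N_1)=\frac73\sqrt{10}\,.
\]
Thus $K=\frac73\sqrt{10}<8=\min_B f(\cdot,n)$, and the optimal profile is not simple.

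\subsubsection*{The role of the velocity bound.}
Take $d=1$, $\alpha_u=\alpha_v=[u]=1$, $\alpha_F=5$, $M=\frac15$, $v^\pm=0$ and $n=(1,1)/\sqrt2$. On $\A$ we have $g\ge5|\partial_tu|$, and so $K\ge5/\sqrt2>3=f(-1,n)$. Velocities outside $B$ therefore cannot be admitted in Theorem \ref{thm:bounds}(iii).

\section{Proofs of the main results}\label{sec:proofs}

Section \ref{sec:prelim} treats simple profiles. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the theorems are deduced in Section \ref{sec:thmproofs}.

\subsection{Preliminaries}\label{sec:prelim}

Let $r(s)=\min\{\max\{s,0\},1\}$. For $s\in\R$ and $z\in B$ define
\[
U(s)=u^-+r(s-1)[u]\,,\qquad V(s,z)=v^-+r(s)(z-v^-)+r(s-2)(v^+-z)\,.
\]
As $s$ passes through $[0,1]$, $[1,2]$ and $[2,3]$, the pair $(U,V)$ runs along the three segments
\[
(u^-,v^-)\to(u^-,z)\to(u^+,z)\to(u^+,v^+)\,.
\]
It is constant for $s\le0$ and for $s\ge3$, and $V$ stays in $B$.

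\begin{lmm}[Simple profiles]\label{lem:simple}
The least energy of a simple profile is $\min_{z\in B}f(z,n)$.
\end{lmm}

\begin{proof}
With $s=3y\cdot n+\frac32$, the simple profile $(U(s),V(s,z))$ has energy $f(z,n)$. Conversely, a simple profile $(u,v)$ is an absolutely continuous function of $y\cdot n\in[-\frac12,\frac12]$. Let $z$ be the value of $v$ at a point where $|w\cdot n|$ is smallest. The variation of $v$ is at least $|z-v^-|+|v^+-z|$, that of $u$ is at least $|[u]|$, and $|w\cdot\nabla u|\ge|(1,z)\cdot n|\,|\nabla u|$. Hence $E[u,v]\ge f(z,n)$.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}

We first bend the transition $(U,V)$ along the level sets of a function $\phi$.

\begin{lmm}[Averaging over levels]\label{lem:levels}
Let $\phi:\R^{d+1}\to\R$ and $z:\R^{d+1}\to B$ be smooth and invariant under the translations by $m^1,\dots,m^d$. If $|\phi(y)-y\cdot n|\le\delta<\frac12$ for all $y$, then
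\[
(1-2\delta)K\le\int_Q f(z,\nabla\phi)\d y\,.
\]
\end{lmm}

\begin{proof}
For small $\varepsilon>0$ and a level $h\in\R$ put $s=(\phi-h)/\varepsilon$ and $(u_h,v_h)=(U(s),V(s,z))$. If $-\frac12+\delta\le h\le\frac12-\delta-3\varepsilon$, then $s\le0$ on the face $\{y\cdot n=-\frac12\}$ and $s\ge3$ on the opposite face, so $(u_h,v_h)\in\A$. We have $\partial_zV=(r(s)-r(s-2))\,\mathrm{Id}$, and $v_h=z$ where $1<s<2$. The chain rule therefore gives, almost everywhere,
\begin{align*}
g(v_h,\nabla u_h,\nabla v_h)\le{}&\frac{\alpha_v}{\varepsilon}\Big(|z-v^-|\,\one_{\{0<s<1\}}+|v^+-z|\,\one_{\{2<s<3\}}\Big)|\nabla\phi|\\
&+\frac1\varepsilon\Big(c_u|\nabla\phi|+c_F|(1,z)\cdot\nabla\phi|\Big)\one_{\{1<s<2\}}+\alpha_v|\nabla z|\,\one_{\{0<s<3\}}\,.
\end{align*}
For fixed $y$, a condition $i<s<i+1$ holds on an interval of levels $h$ of length $\varepsilon$. The integral of the right hand side over $h\in\R$ is thus $f(z,\nabla\phi)+3\varepsilon\alpha_v|\nabla z|$. Integrating $K\le E[u_h,v_h]$ over the admissible levels, we obtain
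\[
(1-2\delta-3\varepsilon)K\le\int_Qf(z,\nabla\phi)\d y+3\varepsilon\alpha_v\int_Q|\nabla z|\d y\,,
\]
and we let $\varepsilon\to0$.
\end{proof}

Now we choose for $\phi$ a sum of staircases, and let $z$ be close to $v^j$ where the $j$-th staircase is much steeper than the others.

\begin{prpstn}[Construction for $d\ge1$]\label{prop:upper}
If $v^1,\dots,v^l\in B$ and $\sum_{j=1}^lN^j=n$, then $K\le\sum_jf(v^j,N^j)$.
\end{prpstn}

\begin{proof}
By continuity of $f$ we may assume that all $N^j\cdot m^i$ are rational: perturb $N^1,\dots,N^{l-1}$ and let $N^l$ be determined by the constraint. Let $k>4l$ be a common denominator of these numbers. Let $\rho>0$ be a smooth $1$-periodic function with $\int_0^1\rho=1$, and set $\sigma(s)=\int_0^s\rho$. Then $\sigma(s+1)=\sigma(s)+1$ and $|\sigma(s)-s|\le1$. For phases $\tau\in[0,1]^l$ define
\[
\phi(y)=\frac1k\sum_j\sigma(kN^j\cdot y+\tau_j)\,,\qquad
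\rho_j(y)=\rho(kN^j\cdot y+\tau_j)\,,\qquad
z=\frac{\sum_j\rho_jv^j}{\sum_j\rho_j}\,.
\]
Translation by $m^i$ preserves each $\rho_j$ and changes $\phi$ by $\sum_jN^j\cdot m^i=0$. Moreover $z\in B$ and $|\phi(y)-y\cdot n|\le2l/k$. Hence Lemma \ref{lem:levels} applies with $\delta=2l/k$.

We have $\nabla\phi=\sum_j\rho_jN^j$ and
\[
\rho_j|z-v^j|\le\sum_{i:\,i\ne j}\frac{\rho_i\rho_j}{\rho_i+\rho_j}|v^i-v^j|\le\sum_{i:\,i\ne j}\sqrt{\rho_i\rho_j}\,|v^i-v^j|\,.
\]
Since $f(z,\cdot)$ is a seminorm and $f(\cdot,N^j)$ is Lipschitz, it follows that
\[
f(z,\nabla\phi)\le\sum_j\rho_jf(z,N^j)\le\sum_j\rho_jf(v^j,N^j)+C\sum_{i\ne j}\sqrt{\rho_i\rho_j}\,,
\]
with $C$ independent of $k$, $\rho$ and $\tau$. For fixed $y$, the mean of $\rho_j$ over $\tau\in[0,1]^l$ is $1$, and for $i\ne j$ the mean of $\sqrt{\rho_i\rho_j}$ is $(\int_0^1\sqrt\rho)^2$. Averaging the conclusion of Lemma \ref{lem:levels} over $\tau$ therefore gives
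\[
\Big(1-\frac{4l}k\Big)K\le\sum_jf(v^j,N^j)+Cl^2\Big(\int_0^1\sqrt\rho\Big)^2\,.
\]
We may take $k$ arbitrarily large. The last integral can be made arbitrarily small: if $\rho\le\eta$ outside a subinterval of $[0,1]$ of length $\eta$, it is at most $2\sqrt\eta$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

From here on all integrals are over $Q$. Consider bounded functions $p\in W^{1,1}(Q)$ whose traces agree on opposite faces normal to the $m^i$ and are constants $p^\pm$ on $\{y\cdot n=\pm\frac12\}$. This class is closed under sums, products and truncations, and the divergence theorem gives
\begin{equation}\label{eq:div}
\int\nabla p=(p^+-p^-)\,n\,.
\end{equation}
Given $(u,v)\in\A$, let $\chi=r\big((u-u^-)/[u]\big)$; if $[u]=0$, let $\chi=y\cdot n+\frac12$. Then $\chi$ belongs to this class, $0\le\chi\le1$ and $\int\nabla\chi=n$. At almost every point $[u]\nabla\chi$ is either $\nabla u$ or $0$, so
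\begin{equation}\label{eq:start}
E[u,v]\ge c_u\int|\nabla\chi|+\alpha_v\int|\nabla v|+c_F\Big|\int w\cdot\nabla\chi\Big|\,.
\end{equation}
Let $I=(\delta_{ij})_{1\le i\le d,\;0\le j\le d}$, so that $|I|^2=d$ and $I\cdot([v]\otimes n)=[w]\cdot n$.

\begin{prpstn}[Lower bound for $d\ge1$]\label{prop:lower}
For $(u,v)\in\A$ the matrix $X=\int(v-v^-)\otimes\nabla\chi$ satisfies
\begin{align}
\int|\nabla v|&\ge|X|+|[v]\otimes n-X|\,,\label{eq:split}\\
E[u,v]&\ge c_u+\alpha_v\big(|X|+|[v]\otimes n-X|\big)+c_F\,|w^-\cdot n+I\cdot X|\,.\label{eq:lower}
\end{align}
\end{prpstn}

\begin{proof}
The product $(1-\chi)(v-v^-)$ vanishes on both faces normal to $n$. Applying \eqref{eq:div} to its components and to those of $v$, we find
\[
\int(1-\chi)\nabla v=X\,,\qquad\int\chi\nabla v=[v]\otimes n-X\,.
\]
As $0\le\chi\le1$, this proves \eqref{eq:split}. Furthermore $\int|\nabla\chi|\ge|n|=1$ and $\int w\cdot\nabla\chi=w^-\cdot n+I\cdot X$, so \eqref{eq:lower} follows from \eqref{eq:start}.
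\end{proof}

\begin{prpstn}[Lower bound for $d=1$]\label{prop:lower1}
If $d=1$ and $c_F\le2\alpha_v$, then for each $(u,v)\in\A$ there is $N^+\in\R^2$ with $E[u,v]\ge\underline K(N^+)$.
\end{prpstn}

\begin{proof}
Let $\bar v$ be the truncation of $v$ to the interval with endpoints $v^\pm$, and let $e=v-\bar v$. Then $(u,\bar v)\in\A$, $e$ vanishes on both faces normal to $n$, and $|\nabla v|=|\nabla\bar v|+|\nabla e|$ almost everywhere. Write $\bar v=v^-+\theta[v]$ with $0\le\theta\le1$, taking $\theta=0$ if $[v]=0$, and set
\[
N^+=\int\theta\nabla\chi\,,\qquad N^-=\int(1-\theta)\nabla\chi=n-N^+\,.
\]
The matrix $X$ associated with $(u,\bar v)$ is $[v]N^+$. Hence
\begin{align*}
\int|\nabla\chi|&\ge|N^+|+|N^-|\,,\\
\int|\nabla v|&\ge|[v]|\big(|N^+|+|N^-|\big)+\int|\nabla e|\,,\\
\int w\cdot\nabla\chi&=N^+\cdot w^++N^-\cdot w^-+\int e\,\partial_1\chi\,,
\end{align*}
where the second line uses \eqref{eq:split} and the third uses $w=\theta w^++(1-\theta)w^-+(0,e)$. Finally, \eqref{eq:div} for $p=(\chi-\frac12)e$ gives
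\[
c_F\Big|\int e\,\partial_1\chi\Big|=c_F\Big|\int\big(\chi-\tfrac12\big)\partial_1e\Big|\le\frac{c_F}2\int|\nabla e|\le\alpha_v\int|\nabla e|\,.
\]
Inserting these four relations into \eqref{eq:start} proves the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:bounds} and \ref{thm:simple}}\label{sec:thmproofs}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i): By \eqref{eq:lower} and the triangle inequality, $K\ge\kappa$. Under the sign condition there is $z$ on the segment $[v^-,v^+]$ with $(1,z)\cdot n=0$. Then $f(z,n)=\kappa$, and Lemma \ref{lem:simple} gives $K\le\kappa$.

(ii): The lower bound is Proposition \ref{prop:lower1}. The upper bound is Proposition \ref{prop:upper} with $l=2$, since $\overline K(N^+)=f(v^+,N^+)+f(v^-,N^-)$.

(iii): This is Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Lemma \ref{lem:simple} proves (iv). It also shows that the optimal profile is simple whenever $K\ge f(z,n)$ for some $z\in B$, and that equality then holds. Together with the preceding proof this gives (i).

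We turn to (ii) and (iii). The reflection $y\mapsto-y$ preserves $E$, so $K$ is unchanged if we replace $n$ by $-n$ or exchange $(u^+,v^+)$ with $(u^-,v^-)$. The same holds for $f(\cdot,n)$, for the hypotheses and for \eqref{eq:Ksimple}. We may thus assume $0<w^-\cdot n\le w^+\cdot n$, and it remains to prove
\begin{equation}\label{eq:goal}
K\ge\kappa+c_F\,w^-\cdot n=f(v^-,n)\,.
\end{equation}
Both cases rest on the following inequality, valid in any Euclidean space. If $|\nu|=1$, $\beta,\lambda\ge0$ and $|\xi|^2\le2\beta\,\xi\cdot\nu$, then
\begin{equation}\label{eq:elementary}
\beta\big(|X|+|\lambda\nu-X|\big)+\xi\cdot X\ge\beta\lambda\qquad\text{for all }X\,.
\end{equation}
Indeed, the assumption on $\xi$ says that $|\beta\nu-\xi|\le\beta$. Hence $\beta|X|\ge(\beta\nu-\xi)\cdot X$, and we add $\beta|\lambda\nu-X|\ge\beta\lambda-\beta\nu\cdot X$.

(ii): Take $\beta=\kappa$, $\lambda=1$, $\nu=n$ and $\xi=c_F[w]$. Since $[w]\cdot n=|[v]|\,|n_1|$, the condition on $\xi$ follows from $c_F|[v]|\le2\kappa|n_1|$. For every $N\in\R^2$ we obtain
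\[
\underline K(N)\ge\kappa\big(|N|+|n-N|\big)+\xi\cdot N+c_F\,w^-\cdot n\ge\kappa+c_F\,w^-\cdot n\,,
\]
and Proposition \ref{prop:lower1} gives \eqref{eq:goal}.

(iii): Take $\beta=\alpha_v$, $\lambda=|[v]|$, $\nu=[v]\otimes n/|[v]|$ and $\xi=c_FI$. The condition on $\xi$ reads $d\,c_F^2\le2\alpha_vc_F\,[w]\cdot n/|[v]|$, which holds by hypothesis. By \eqref{eq:lower} and \eqref{eq:elementary}, every $(u,v)\in\A$ satisfies
\[
E[u,v]\ge c_u+\alpha_v|[v]|+c_F\,w^-\cdot n\,.
\]
This is \eqref{eq:goal}.
\end{proof}

\end{document}
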